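# The fundamental gap of the fractional Laplacian on symmetric convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda_1<\lambda_2$ be the first two eigenvalues of $(-\Delta)^s$ with zero exterior condition on a bounded, centrally symmetric convex domain $D\subset\mathbb R^d$. Let $\mu$ be the first Dirichlet eigenvalue of $-\Delta$. We prove that $\lambda_2-\lambda_1\ge s\mu^{s-1}/(80\operatorname{diam}(D)^2)$ for all $d$ and all $s\in(0,1)$. This has the optimal order in every dimension $d\ge3$, and so solves the gap problem of Dyda and Kulczycki, up to constants, for symmetric domains. We also prove the Brunn–Minkowski inequality for $\lambda_1$ on such domains. Finally, we answer their question on unimodality of the ground state in the negative.

## 1. Introduction

Let $0<s<1$. Let $D\subset\mathbb R^d$ be a bounded convex domain with inradius $r$ and diameter $L$. Let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of the form
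$$\mathcal E(f)=\int|\xi|^{2s}|\hat f(\xi)|^2\,d\xi,\qquad f\in H^s(\mathbb R^d),\quad f=0\text{ off }D,$$
with orthonormal eigenfunctions $\varphi_1>0,\varphi_2,\dots$. These are the eigenvalues of the symmetric $2s$-stable process killed on leaving $D$. Let $\mu$ be the first Dirichlet eigenvalue of $-\Delta$ on $D$.

For $s=1$, Brascamp and Lieb [7] proved that $\varphi_1$ is log-concave, and Andrews and Clutterbuck [1] proved $\lambda_2-\lambda_1\ge3\pi^2/L^2$. For $s<1$, Dyda and Kulczycki [13] asked two questions.

1. What is the best lower bound for $\lambda_2-\lambda_1$ on convex domains in $\mathbb R^d$?
2. Is $\varphi_1$ log-concave, or at least unimodal?

For $d\le3$, Bao, Ruan, Shen and Sheng [5] conjectured a lower bound of order $s\,r^{2-2s}/L^2$.

### Previous results

In the plane, a gap bound $c_s r^{2-2s}/L^2$ for domains symmetric in both axes is due to Bañuelos and Kulczycki [3] for $s=1/2$, and to Dyda and Kulczycki [13] for all $s$. R. Chen [8] recently found the sharp asymptotics over all thin planar convex domains. The order is $r/L^{1+2s}$ for $s<1/2$, $rL^{-2}\log(L/r)$ for $s=1/2$, and $r^{2-2s}/L^2$ for $s>1/2$.

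For $d\ge3$, the best bound I know, even for centrally symmetric domains, is Kwaśnicki's bound for arbitrary bounded open sets [16]. It gives
$$\lambda_2-\lambda_1\ge c_{d,s}\,r^d/L^{d+2s}.$$
For $s=1/2$ there are also bounds for the lowest antisymmetric eigenvalue [2].

On the second question, De Nitti, Fernández-Real, Grube and Prasad [12] showed that $\varphi_1$ is log-concave in balls but not in thin ellipsoids. Their argument compares exponential with polynomial tails and does not decide unimodality.

### New results

Fix a closed subgroup $G\subset O(d)$ that fixes no nonzero vector, and call $D$ *symmetric* if it is $G$-invariant. The main case is $G=\{\pm I\}$. Regular simplices are also covered.

**Theorem A.** Let $D\subset\mathbb R^d$ be a bounded symmetric convex domain, and let $R=\sup_{x\in D}|x|$. For all $d\ge1$ and $0<s<1$,
$$\lambda_2-\lambda_1\ge\frac{s\,\mu^{s-1}}{320R^2}.$$
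In particular, if $D=-D$, then $\lambda_2-\lambda_1\ge s\mu^{s-1}/(80L^2)$.

**Corollary B.** Let $L\ge3r$. Let $g$ be the infimum of $\lambda_2-\lambda_1$ over centrally symmetric convex domains in $\mathbb R^d$ with inradius $r$ and diameter $L$. For $d\ge4$,
$$\frac1{200}\,\frac{s\,(r/d)^{2-2s}}{L^2}\le g\le512\pi^2\,\frac{s\,(r/d)^{2-2s}}{L^2}.$$
For $d=3$ the same holds with an upper constant depending on $s$.

Thus for $d\ge4$ the dependence on all four parameters is determined up to absolute constants.

**Theorem C.** If $D_0,D_1$ are bounded convex domains, symmetric for the same $G$, then
$$\lambda_1(D_0+D_1)^{-1/(2s)}\ge\lambda_1(D_0)^{-1/(2s)}+\lambda_1(D_1)^{-1/(2s)}.$$

For $s=1$ this is in [7]. I know of no earlier proof for $s<1$ and $d\ge2$.

We call a function *unimodal* if it is unimodal on every segment, that is, if its superlevel sets are convex.

**Theorem D.** For every $d\ge3$ and $0<s<1$ there is a bounded convex domain, symmetric in every coordinate hyperplane, whose ground state is not unimodal.

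I do not remove the symmetry assumption from Theorems A and C, and I do not decide unimodality in the plane.

### Method

We follow the strategy of Panzo's torsion bound [18]. He writes the stable process as a subordinate Brownian motion and imports a Gaussian theorem. He controls the resurrected paths, which leave $D$ and return during a jump, by a factor $1/2$ coming from a supporting hyperplane.

The theorem we import is a form of the Gaussian (B)-theorem. It survives subordination because the stable Lévy measure is log-linear in the logarithm of the jump size. This yields a Poincaré inequality for the ground state, although that state need not even be unimodal. We then propagate the factor $1/2$ across time scales, which makes the constant in Theorem A uniform in $s$.

## 2. Tools

Let $P_u=e^{u\Delta}$, with kernel $p_u$, and let $\Pi(du)=\frac{s}{\Gamma(1-s)}u^{-1-s}du$. Subordination gives
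$$y^s=\int_0^\infty(1-e^{-uy})\,\Pi(du),\qquad \int_0^\infty p_u(z)\,\Pi(du)=\mathcal A|z|^{-d-2s},$$
where the last expression is the jump kernel of the stable process.

Write $C_P(\nu)$ for the best constant in $\operatorname{Var}_\nu f\le C_P(\nu)\int|\nabla f|^2d\nu$, over smooth $f$ with bounded gradient. It is subadditive under convolution. We use four known results.

* **Prékopa's theorem** (see [7]). Marginals of log-concave functions are log-concave.
* **Brascamp–Lieb inequality** [7]. If the density of $\nu$ is $e^{-c|x|^2/2}$ times a log-concave function, then $C_P(\nu)\le1/c$.
* **Density** [11]. Let $\nu\propto e^{-\Psi}$ with $\Psi$ smooth and $\nabla^2\Psi\ge I$, and let $\mathcal L=\Delta-\nabla\Psi\cdot\nabla$. Then $\mathcal L(C_c^\infty)$ is dense in the mean-zero subspace of $L^2(\nu)$.
* **Ground state formula** [13, Theorem 1.1]. With $h=\varphi_2/\varphi_1$,
$$\lambda_2-\lambda_1=\int_0^\infty\mathcal D_u(h)\,\Pi(du),\tag{1}$$
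where
$$\mathcal D_u(f)=\frac12\iint(f(x)-f(y))^2\varphi_1(x)p_u(x-y)\varphi_1(y)\,dx\,dy.$$

## 3. Log-concavity that survives subordination

For $\varepsilon>0$ define the probability kernel
$$k_\varepsilon=\int_\varepsilon^\infty p_u\,s\varepsilon^su^{-1-s}\,du=\int_{\log\varepsilon}^\infty p_{e^\rho}\,s\varepsilon^se^{-s\rho}\,d\rho.$$

**Lemma 1.** Let $t$ range over a bounded open interval. Let $F(t,x_0,\dots,x_n)$ be bounded and log-concave, with bounded support and $\int F(t,x)\,dx>0$ for each $t$. Suppose $F$ is invariant under the simultaneous action of $G$ on $x_0,\dots,x_n\in\mathbb R^d$.

(a) The function
$$Z(t,\rho)=\int F(t,x)\prod_{j=1}^np_{e^{\rho_j}}(x_j-x_{j-1})\,dx$$
is jointly log-concave in $t$ and $\rho\in\mathbb R^n$.

(b) If each $K_j$ is either $k_\varepsilon$ or a fixed heat kernel, then $\int F(t,x)\prod_jK_j(x_j-x_{j-1})\,dx$ is log-concave in $t$.

Part (a) is a variant of the (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey [11], and we use their method. Closely related inequalities are proved by Milman, Nakamura and Tsuji [17]. The passage to mixtures in (b) follows Eskenazis, Nayar and Tkocz [14].

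*Proof.* Put $z_j=x_j-x_{j-1}$ and integrate out $x_0$. By Prékopa's theorem this gives a function $\tilde F(t,z)$ with the same properties as $F$.

Extend $\tilde F$ by zero and convolve it in $(t,z)$ with a Gaussian of small variance. These approximations converge boundedly to $\tilde F$ off the boundary of the convex set $\{\tilde F>0\}$. For each $t$ in the open interval, that boundary meets the $t$-slice in a null set. So we may assume $\tilde F=e^{-V}$, where $V$ is smooth, convex, $G$-invariant in $z$, and has bounded Hessian.

Restrict to a line in $(t,\rho)$ with parameter $\tau$, and let $a_j=d\rho_j/d\tau$. After rescaling each $z_j$, the function $Z$ is a log-affine factor times $\int e^{-\Psi(\tau,z)}dz$, where
$$\Psi=V(\tau,z)+\tfrac12\sum_je^{-a_j\tau}|z_j|^2$$
and $V$ is still jointly convex. Let dots denote $\tau$-derivatives at $0$. Let $\mathbb E$ denote expectation for the density proportional to $e^{-\Psi(0,\cdot)}$. We must show that $\operatorname{Var}\dot\Psi\le\mathbb E\ddot\Psi$.

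By the density result and averaging over $G$,
$$\operatorname{Var}\dot\Psi=\sup_q\big\{2\,\mathbb E[\nabla\dot\Psi\cdot\nabla q]-\mathbb E(\mathcal Lq)^2\big\},$$
where $q$ ranges over $G$-invariant functions in $C_c^\infty$. Put $w=\nabla q$. Each block $\mathbb Ew_j\in\mathbb R^d$ is fixed by $G$, so it vanishes. The Brascamp–Lieb inequality therefore gives $\mathbb E\|\nabla w\|_{HS}^2\ge\mathbb E|w|^2$. By Bochner's identity,
$$\mathbb E(\mathcal Lq)^2=\mathbb E\big[\|\nabla w\|_{HS}^2+\nabla^2\Psi(w,w)\big]\ge\mathbb E\big[\nabla^2V(w,w)+2|w|^2\big].$$

Write $Az=(a_jz_j)_j$. Then $\nabla\dot\Psi=\nabla\dot V-Az$ and $\ddot\Psi=\ddot V+\frac12|Az|^2$. Hence
$$\begin{aligned}&\mathbb E\ddot\Psi-2\,\mathbb E[\nabla\dot\Psi\cdot w]+\mathbb E(\mathcal Lq)^2\\&\qquad\ge\mathbb E\big[\ddot V-2\nabla\dot V\cdot w+\nabla^2V(w,w)\big]+\tfrac12\mathbb E|Az+2w|^2\ge0,\end{aligned}$$
by joint convexity of $V$. This proves (a).

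For (b), integrate the relevant $\rho_j$ against the log-concave density $s\varepsilon^se^{-s\rho}1_{\rho>\log\varepsilon}$ and apply Prékopa's theorem. ∎

Let $T_\varepsilon$ be the operator on $L^2(D)$ with kernel $k_\varepsilon(x-y)$. It is compact and positive semidefinite, and its kernel is strictly positive. So its top eigenvalue $b_\varepsilon$ is simple, with a positive unit eigenfunction $\phi_\varepsilon$. As $n\to\infty$,
$$\langle1,T_\varepsilon^n1\rangle^{1/n}\to b_\varepsilon,\qquad T_\varepsilon^n1/\|T_\varepsilon^n1\|_2\to\phi_\varepsilon\ \text{ in }L^2.\tag{2}$$

**Lemma 2.** Put $c_\varepsilon=\Gamma(1-s)\varepsilon^s$. As $\varepsilon\to0$, we have $-c_\varepsilon^{-1}\log b_\varepsilon\to\lambda_1$, and $\phi_\varepsilon\to\varphi_1$ in $L^2$.

*Proof.* The form of $(I-T_\varepsilon)/c_\varepsilon$ is $\int\Phi_\varepsilon(|\xi|^2)|\hat f|^2$, where
$$\Phi_\varepsilon(y)=\int_\varepsilon^\infty(1-e^{-uy})\,\Pi(du)\uparrow y^s.$$
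Thus $\lambda^\varepsilon:=(1-b_\varepsilon)/c_\varepsilon\le\lambda_1$, and
$$\int_{|\xi|>M}|\hat\phi_\varepsilon|^2\le\lambda_1/\Phi_\varepsilon(M^2).$$

Take a sequence $\varepsilon\to0$ along which $\phi_\varepsilon$ converges weakly, say to $\phi$. Since $D$ is bounded, the Fourier transforms converge pointwise and boundedly. With the tail bound, this gives strong convergence. Fatou's lemma gives $\mathcal E(\phi)\le\liminf\lambda^\varepsilon\le\lambda_1$. Hence $\phi=\varphi_1$ and $\lambda^\varepsilon\to\lambda_1$. Finally, $-\log b_\varepsilon\sim1-b_\varepsilon$. ∎

**Proof of Theorem C.** Let $D_t=(1-t)D_0+tD_1$ and apply Lemma 1(b) to $F=\prod_i1_{D_t}(x_i)$. By (2), $b_\varepsilon(D_t)$ is log-concave in $t$. By Lemma 2, $\lambda_1(D_t)$ is convex on $(0,1)$. It is continuous at the endpoints, by scaling and domain monotonicity.

Put $m_i=\lambda_1(D_i)^{-1/(2s)}$. Apply the convexity to the sets $D_i/m_i$, which have $\lambda_1=1$, with $t=m_1/(m_0+m_1)$. This gives $\lambda_1\big((D_0+D_1)/(m_0+m_1)\big)\le1$, which is the claim. ∎

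## 4. A Poincaré inequality for one jump

In Sections 4 and 5, $D$ is as in Theorem A. Put $\ell=eR^2/2$. Fix $u>0$, and let $(X,Y)$ have density proportional to $\varphi_1(x)p_u(x-y)\varphi_1(y)$.

**Lemma 3.** For $0\le\theta\le1$, the law $\nu$ of $(1-\theta)X+\theta Y$ satisfies $C_P(\nu)\le\ell$.

*Proof.* For a fixed test function, the inequality is preserved under $L^2$ limits of the weight $\varphi_1$. By (2) and Lemma 2, we may therefore replace $\varphi_1$ by $T_\varepsilon^n1$.

Then $(X,Y)$ is the middle pair $(x_n,x_{n+1})$ of a chain on $D^{2n+2}$ with density proportional to $\prod_jK_j(x_j-x_{j-1})$. Here $K_{n+1}=p_u$, and all other $K_j$ equal $k_\varepsilon$.

Let $\tilde\nu\propto e^{-|z|^2/R^2}\nu$. The measure $\nu$ lives on $D$, where this weight lies in $[e^{-1},1]$. Hence $C_P(\nu)\le e\,C_P(\tilde\nu)$, and it suffices to prove
$$\operatorname{Var}_{\tilde\nu}f\le\frac{R^2}2\int|\nabla f|^2d\tilde\nu.\tag{3}$$
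Split $f$ into its $G$-average and a remainder. Since $\tilde\nu$ is $G$-invariant, this splitting is orthogonal for both sides of (3). So there are two cases.

*Case 1: the $G$-average of $f$ is zero.* As in [4, 6], condition on the Gaussian variances in the kernels $k_\varepsilon$. This writes $\tilde\nu$ as a mixture of $G$-invariant probability densities. By Prékopa's theorem, each is $e^{-|z|^2/R^2}$ times a log-concave function. Under each of them $f$ has mean zero, so $\int f^2\le\frac{R^2}2\int|\nabla f|^2$. Averaging gives (3).

*Case 2: $f$ is $G$-invariant.* For $\delta>0$ put $q=\frac{R^2}2|\nabla f|^2+\delta$ and
$$V(t,z)=|z|^2/R^2+tf(z)+\tfrac12t^2q(z).$$
At $t=0$ the Hessian of $V$ is
$$\begin{pmatrix}q&\nabla f^{\mathsf T}\\ \nabla f&2R^{-2}I\end{pmatrix},$$
which is positive definite. By compactness, $V$ is convex on $(-t_0,t_0)\times D$ for some $t_0>0$. Apply Lemma 1(b) to
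$$F(t,x)=e^{-V(t,(1-\theta)x_n+\theta x_{n+1})}\prod_i1_D(x_i).$$
It shows that $\log\int e^{-tf-t^2q/2}d\tilde\nu$ is concave near $t=0$. Its second derivative at $0$ is $\operatorname{Var}_{\tilde\nu}f-\int q\,d\tilde\nu$. Letting $\delta\to0$ gives (3). ∎

The next proof is a heat-flow interpolation of the kind used for the proximal sampler [9].

**Lemma 4.** For every $u>0$,
$$\mathcal D_u(h)\ge\frac u{\ell+2u}\,\inf_{c\in\mathbb R}\big\langle\varphi_2-c\varphi_1,\,P_u(\varphi_2-c\varphi_1)\big\rangle.$$

*Proof.* Let $f$ be bounded and measurable. For $0<v<u$, let $(X,Z_v,Y)$ have density proportional to
$$\varphi_1(x)p_v(x-z)p_{u-v}(z-y)\varphi_1(y).$$
With $\theta=v/u$, the variable $Z_v$ is $(1-\theta)X+\theta Y$ plus an independent Gaussian of covariance $2v(1-\theta)I$. By Lemma 3, its law has Poincaré constant at most $\ell+2v$.

Put $A=P_v\varphi_1$, $B=P_{u-v}\varphi_1$ and $f_v=P_{u-v}(f\varphi_1)/B$. The density of $Z_v$ is $AB/\langle\varphi_1,P_u\varphi_1\rangle$, and $f_v(Z_v)=\mathbb E[f(Y)\mid X,Z_v]$. So $H(v)=\operatorname{Var}f_v(Z_v)$ satisfies
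$$\operatorname{Var}\mathbb E[f(Y)\mid X]\le H(v)\le\operatorname{Var}f(Y).$$

Since $\varphi_1$ has compact support, $A$ and $B$ have Gaussian decay and $f_v$ has bounded spatial derivatives. We have $\partial_vA=\Delta A$ and $(\partial_v+\Delta)(Bf_v^2)=2B|\nabla f_v|^2$. Integration by parts gives
$$H'(v)=2\,\mathbb E|\nabla f_v(Z_v)|^2\ge\frac{2H(v)}{\ell+2v}.$$
Integrating over $(0,u)$ yields
$$\operatorname{Var}\mathbb E[f(Y)\mid X]\le\frac\ell{\ell+2u}\operatorname{Var}f(Y).$$
Consequently
$$\mathbb E(f(Y)-f(X))^2\ge\mathbb E\operatorname{Var}(f(Y)\mid X)\ge\frac{2u}{\ell+2u}\operatorname{Var}f(Y).$$
Removing the normalisation, we obtain
$$\frac{\ell+2u}{u}\,\mathcal D_u(f)\ge\inf_c\int(f-c)^2\varphi_1P_u\varphi_1\ge\inf_c\big\langle(f-c)\varphi_1,P_u((f-c)\varphi_1)\big\rangle.$$
The last step uses $2ab\le a^2+b^2$ and the symmetry of $p_u$.

Now let $f$ be $h$ truncated at $\pm M$, and let $M\to\infty$. Then $\mathcal D_u(f)\le\mathcal D_u(h)$ and $f\varphi_1\to\varphi_2$ in $L^2$. The last infimum is a continuous quadratic form in $f\varphi_1$, so the claim follows. ∎

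## 5. The resurrection estimate

Both sides of Theorem A scale in the same way, so we normalise $\mu=1$. Let
$$\beta(u)=\sup\{\langle f,P_uf\rangle:f\in L^2(D),\ \|f\|_2=1\}.$$

**Lemma 5.** For all $u>0$, $\beta(u)\le u^{-1/7}$.

*Proof.* We start with the supporting-hyperplane argument of [10, 18]. Let $W$ be Brownian motion with generator $\Delta$, with exit time $\tau$ from $D$ and killed semigroup $P_u^D$. On $L^2(D)$ write $1_DP_u=P_u^D+Q_u$. The operator $Q_u$ counts the resurrected paths, and its kernel is symmetric and nonnegative.

The domain $D$ lies on one side of a hyperplane through $W_\tau$. By the strong Markov property,
$$Q_u1(x)=\mathbb P_x(\tau\le u,\ W_u\in D)\le\tfrac12\big(1-P_u^D1(x)\big).$$
Every symmetric nonnegative kernel $K$ satisfies $\langle f,Kf\rangle\le\int f^2K1$. Applying this to $Q_u$ and then to $P_u^D$ gives
$$\langle f,Q_uf\rangle\le\tfrac12\int f^2(1-P_u^D1)\le\tfrac12\big(\|f\|_2^2-\langle f,P_u^Df\rangle\big).$$
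Since $\|P_u^D\|=e^{-u}$ and $Q_u$ has a nonnegative kernel,
$$e^{-u}\le\beta(u)\le\tfrac12(1+e^{-u}).\tag{4}$$

As in (2), $\beta(u)=\lim_n\langle1_D,(1_DP_u)^n1_D\rangle^{1/n}$. By Lemma 1(a) with all $\rho_j$ equal, $\log\beta$ is a concave function of $\log u$.

By (4), $\log\beta(1/5)\ge-0.2$ and $\log\beta(2)\le-0.56$. The chord between these two points has slope at most $-0.36/\log10<-1/7$. Hence, for $u\ge2$,
$$\beta(u)\le\beta(2)(u/2)^{-1/7}\le u^{-1/7}.$$
For $1\le u\le2$, (4) gives $\beta(u)<0.7<2^{-1/7}$. For $u\le1$ use $\beta\le1$. ∎

**Lemma 6.** Let $\psi\in L^2(D)$ satisfy $\|\psi\|_2=1$ and $\mathcal E(\psi)\le1+s/20$. Then $\langle\psi,P_u\psi\rangle\ge1/50$ for $0<u\le1/4$.

*Proof.* The function $m(u)=\langle\psi,P_u\psi\rangle$ is decreasing. Let $\gamma$ be Euler's constant. For $y>0$,
$$\int_{1/4}^\infty e^{-uy}\frac{du}u\ge\log4-\gamma-\log y\ge\log4-\gamma-\frac{y^s-1}s.$$
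Put $y=|\xi|^2$ and integrate against $|\hat\psi|^2$. This gives
$$\int_{1/4}^\infty m(u)\frac{du}u\ge\log4-\gamma-\frac1{20}>0.75.$$
If $m(1/4)<1/50$, then by Lemma 5 the same integral is at most
$$\int_{1/4}^\infty\min\{1/50,\,u^{-1/7}\}\frac{du}u=\frac{\log4+7\log50+7}{50}<0.72.$$
This is a contradiction. ∎

## 6. The gap bound and its sharpness

**Proof of Theorem A.** Keep $\mu=1$. Testing $\mathcal E$ with the ground state of $-\Delta$ and using Jensen's inequality gives $\lambda_1\le1$. Since $D$ lies in a slab of width $2R$, we also have $R^2\ge\pi^2/4$.

If $\lambda_2>1+s/20$, the gap exceeds $s/20$ and we are done. Otherwise, Lemma 6 applies to every unit vector in the span of $\varphi_1$ and $\varphi_2$. Since $\|\varphi_2-c\varphi_1\|_2\ge1$, formula (1) and Lemma 4 give
$$\lambda_2-\lambda_1\ge\frac1{50(\ell+\frac12)}\int_0^{1/4}u\,\Pi(du)=\frac{s\,4^{s-1}}{50(\ell+\frac12)\Gamma(2-s)}\ge\frac s{200(\ell+\frac12)}.$$
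Finally, $\ell+\frac12\le(e/2+2/\pi^2)R^2<1.6R^2$. If $D=-D$, then $L=2R$. ∎

**Proof of Corollary B.** Testing with $r^2-|x|^2$ on an inscribed ball gives
$$\mu\le\frac{d(d+4)}{2r^2}\le\frac{5d^2}{2r^2}.$$
The lower bound now follows from Theorem A.

For the upper bound take $r=1$ and $D=(-a,a)\times B^{d-1}$, where $a^2=L^2/4-1\ge L^2/8>1$. Let $\Lambda$ and $\phi$ be the first fractional eigenvalue and the unit ground state of the unit ball $B^{d-1}$. Write $\xi=(\xi_1,\eta)$. Then
$$|\eta|^{2s}\le|\xi|^{2s}\le|\eta|^{2s}+s\,\xi_1^2|\eta|^{2s-2}.$$
The first inequality gives $\lambda_1\ge\Lambda$. Apply the second to $\chi(x_1)\phi(x_2,\dots,x_d)$, with $\chi$ in the span of the first two Dirichlet sine modes of $(-a,a)$. The min–max principle gives
$$\lambda_2-\lambda_1\le\frac{8\pi^2s}{L^2}\int|\eta|^{2s-2}|\hat\phi|^2\,d\eta.$$

For $d=3$ the integral is finite, because $\hat\phi$ is bounded. For $d\ge4$, Hardy's inequality in $\mathbb R^{d-1}$ gives
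$$\int|\eta|^{-2}|\hat\phi|^2\le\frac4{(d-3)^2}\int|x|^2\phi^2\le\frac{64}{d^2}.$$
By Jensen's inequality, $\int|\eta|^{2s-2}|\hat\phi|^2\le64\,d^{2s-2}$. ∎

## 7. The ground state need not be unimodal

We prove Theorem D. Write $x=(x',y)\in\mathbb R^2\times\mathbb R^{d-2}$ and put $\kappa=d+2s$. Fix $0<\delta<1/2$ and define
$$N(\xi)=\delta|\xi_1|+\frac{|\xi_2|}{2\delta},\qquad D_M=\{x:|y|+N(x')/M<1\}.$$
Let $\lambda=\lambda_1(D_M)$. Let $\varphi$ be the ground state, extended by zero and normalised by $\int\varphi=1$. We let $M\to\infty$. Constants may depend on $d$, $s$ and $\delta$.

Let $X$ now denote the stable process, and $\tau$ its exit time from $D_M$. Its $y$-component is a stable process in $\mathbb R^{d-2}$. Let $\Lambda$ be the first eigenvalue of this component in the unit ball, and let $q_y(t)$ be its survival probability there, started from $y$. We use the following standard facts.

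* The transition density of $X$ at time $t$ is at most $C_t(1+|z|)^{-\kappa}$.
* We have $q_y(t)\le Ce^{-\Lambda t}$ and $q_0(t)\ge ce^{-\Lambda t}$, and $q_0$ is continuous.
* The function $\varphi$ is bounded and continuous on $D_M$, and $e^{\lambda t}\varphi(X_t)1_{t<\tau}$ is a martingale.

**Step 1: $\lambda\to\Lambda$.** As in Section 6, $\lambda\ge\Lambda$. For each $b<1$, the domain $D_M$ contains the product of a disc of radius comparable to $M$ with $\{|y|<b\}$. Product test functions and the subadditivity of $t\mapsto t^s$ give $\limsup\lambda\le b^{-2s}\Lambda$. Let $b\to1$.

**Step 2: a tail bound.** Fix $0<\eta<1$, and let $\varrho(x)$ be the distance from $x$ to $\{N(x')\le\eta M\}$. Outside that set, points of $D_M$ have $|y|<1-\eta$. Thus
$$\mathbb P_x(\tau>t)\le Ce^{-\Lambda(1-\eta)^{-2s}t}+\mathbb P_0\Big(\sup_{v\le t}|X_v|\ge\varrho(x)\Big).$$
Choose first $t$ and then $\varrho_0$ so that, for all large $M$,
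$$e^{\lambda t}\,\mathbb P_x(\tau>t)\le2^{-\kappa-1}\quad\text{whenever }\varrho(x)\ge\varrho_0.$$

Let $\Theta=\sup\varrho^\kappa\varphi$, which is finite. Split the identity $\varphi(x)=e^{\lambda t}\mathbb E_x[\varphi(X_t);\tau>t]$ according to whether $|X_t-x|\le\varrho(x)/2$. For $\varrho(x)\ge\varrho_0$, the density bound and $\int\varphi=1$ give
$$\varrho(x)^\kappa\varphi(x)\le\Theta/2+C_\eta.$$
For $\varrho(x)<\varrho_0$, they give $\varphi(x)\le C_\eta$ directly. Hence $\Theta$ is bounded uniformly in $M$, and
$$\varphi\le C_\eta M^{-\kappa}\quad\text{on }\{N(x')\ge2\eta M\}.\tag{5}$$
Since $|D_M|=O(M^2)$ and $\kappa>2$, it follows that
$$\int_{|x|>\epsilon M}\varphi\to0\quad\text{for every }\epsilon>0.\tag{6}$$

**Step 3: the limiting profile.** We claim that, for $0<N(\xi)<1$,
$$\lim_{M\to\infty}M^\kappa\varphi(M\xi,0)=\mathcal A|\xi|^{-\kappa}I(1-N(\xi)),\tag{7}$$
where
$$I(b)=\int_0^\infty e^{\Lambda v}q_0(b^{-2s}v)\,dv.$$

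Put $b=1-N(\xi)$ and $\eta=N(\xi)/4$. Start $X$ at $x_M=(M\xi,0)$, and let $\sigma$ be its exit time from $U=D_M\cap B(x_M,\sqrt M)$. Within this ball, $D_M$ lies between the cylinders $\{|y|<b\pm o(1)\}$. Hence $\mathbb P(\sigma>v)\to q_0(b^{-2s}v)$ for every $v$.

For fixed $t$, optional stopping gives
$$\varphi(x_M)=\mathbb E\big[e^{\lambda(t\wedge\sigma)}\varphi(X_{t\wedge\sigma})\big].$$
Let $S=\{N(x')<2\eta M\}$. Multiply by $M^\kappa$ and split the expectation into three events.

* On $\{\sigma>t\}$, by (5), the contribution has upper limit at most $C_\eta e^{\Lambda t}q_0(b^{-2s}t)$. This tends to $0$ as $t\to\infty$.
* On $\{\sigma\le t,\ X_\sigma\notin S\}$, the integrand vanishes unless $|X_\sigma-x_M|\ge\sqrt M$. By (5), the contribution tends to $0$.
* On $\{\sigma\le t,\ X_\sigma\in S\}$, the Ikeda–Watanabe formula [15] gives the contribution
$$M^\kappa\int_0^te^{\lambda v}\,\mathbb E\Big[\int_S\frac{\mathcal A\,\varphi(z)}{|X_v-z|^\kappa}\,dz;\ \sigma>v\Big]dv.$$
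Since $\operatorname{dist}(U,S)\ge cM$, (6) shows that this tends to $\mathcal A|\xi|^{-\kappa}\int_0^te^{\Lambda v}q_0(b^{-2s}v)\,dv$.

Letting $t\to\infty$ proves (7).

**Step 4: three collinear points.** The function $I$ does not depend on $\delta$. It is positive, finite and nondecreasing on $(0,1)$, and $I(b)\to\infty$ as $b\to1$.

At $\xi=(1,0)$, the limit in (7) is $\mathcal AI(1-\delta)$. At $\xi=(0,\delta)$, it is $\mathcal A\delta^{-\kappa}I(1/2)$. Both tend to infinity as $\delta\to0$. At the midpoint $(1/2,\delta/2)$, the limit is at most $\mathcal A2^\kappa I(3/4)$.

Choose $\delta$ small and then $M$ large. Then $\varphi$ is strictly smaller at the midpoint of a segment in $D_M$ than at both of its ends. ∎
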